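\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\def\DD{\mathbb D}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\veps{\varepsilon}
\def\Cp{\mathcal C_\varphi}
\def\nn{\mathfrak n}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Composition operators with polynomial symbols]{Compactness and approximation numbers of composition operators with polynomial symbols on the $H^2$ space of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B33. Secondary 30B50, 47B06.}

\begin{abstract}
We determine which Dirichlet polynomials induce compact composition operators on the Hardy space of Dirichlet series. The criterion is algebraic, and it needs no assumption on the degree or on the boundary behaviour of the symbol. When the operator is compact and the symbol has unrestricted range, the approximation numbers are asymptotic to $c\,n^{-\eta}(\log n)^\beta$, where $\eta$ is a rational number given by an integrability threshold. The smallest $\eta$ for symbols of degree at most $m$ is of order $m^{-2}$, and it equals $1/6$ when $m=2$. The proofs rest on a Weyl law and on resolution of singularities.
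\end{abstract}

\maketitle

\section{Introduction}
Let $\mathcal H^2$ be the space of Dirichlet series $f(s)=\sum_{n\ge1}b_nn^{-s}$ with $\|f\|^2=\sum|b_n|^2<\infty$, and put $\CC_\theta=\{\re s>\theta\}$. Gordon and Hedenmalm \cite{GH} found all symbols $\varphi$ for which $\Cp f=f\circ\varphi$ is bounded on $\mathcal H^2$. They have the form $\varphi(s)=c_0s+\varphi_0(s)$, with $c_0\ge0$ an integer and $\varphi_0$ a Dirichlet series. We are concerned with the compactness of $\Cp$ when $\varphi_0$ is a Dirichlet polynomial. Bayart and Brevig \cite[Thm.~1]{BB} settled the case $c_0\ge1$, so we take $c_0=0$.

\begin{defn}
A \emph{polynomial symbol} is a Dirichlet polynomial $\varphi$ with $\varphi(\CC_0)\subset\CC_{1/2}$. It has \emph{unrestricted range} if $\inf_{\CC_0}\re\varphi=1/2$. A \emph{Bohr lift} of $\varphi$ is a polynomial $\Phi$ such that
\[\varphi(s)=\tfrac12+\Phi(n_1^{-s},\ldots,n_d^{-s})\]
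for some multiplicatively independent integers $n_j\ge2$. The least possible $d$ is the \emph{complex dimension} of $\varphi$. The least total degree of a lift in that many variables is the \emph{degree} of $\varphi$, and a lift which realizes both is \emph{optimal}.
\end{defn}

Polynomial symbols induce bounded operators, and these are compact if the range is not unrestricted \cite{Ba02}. By Kronecker's theorem, $\Phi(\DD^d)\subset\CC_0$. On $\TT^d$ we write
\[\Phi=u+iv,\qquad Z=\{u=0\},\qquad Z_\tau=\{\Phi=i\tau\}\quad(\tau\in\RR).\]
Thus unrestricted range means that $Z\ne\emptyset$.

Suppose that this is the case. For symbols of degree $1$, Bayart \cite{Ba03} and Finet, Queff\'elec and Volberg \cite{FQV} showed that $\Cp$ is compact exactly when the complex dimension is at least $2$. The main theorem of Bayart and Brevig \cite[Thm.~3]{BB} extends this to degree $2$. In higher degree, it gives compactness when the rank $J(\Phi,w)$ of the Hessian of $u$ is at least $2$ at each $w\in Z$, and it provides non-compact examples. The degenerate cases are left open in \cite[Sec.~7]{BB}.

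Brevig and Perfekt \cite{BP} have since characterized compactness for all symbols with $c_0=0$ by the decay of a mean counting function, and Andersson \cite{An} has expressed the essential norm through the same function. To apply these results, one still has to find the boundary behaviour of the counting function. Our first theorem gives a criterion on the polynomial itself. For a polynomial $P$, let $P^*(z)=\overline{P(1/\bar z_1,\ldots,1/\bar z_d)}$.

\begin{thm}\label{thm:compact}
Let $\varphi$ be a polynomial symbol with unrestricted range, and let $\Phi$ be a Bohr lift of $\varphi$ in $d$ variables. The following are equivalent.
\begin{itemize}
\item[(a)] $\Cp$ is compact on $\mathcal H^2$.
\item[(b)] $\Cp$ belongs to a Schatten class $S_p$ with $p<\infty$.
\item[(c)] For every $\tau\in\RR$, the Laurent polynomials $\Phi-i\tau$ and $(\Phi-i\tau)^*$ are coprime.
\item[(d)] For every $\tau\in\RR$, the set $Z_\tau$ has zero $(d-1)$-dimensional Hausdorff measure.
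\item[(e)] For every $\tau\in\RR$, the equation $\varphi(it)=1/2+i\tau$ has $o(T)$ solutions in $[-T,T]$.
\end{itemize}
In all cases, the essential norm is given by
\begin{equation}\label{eq:ess}
\|\Cp\|_e^2=\max_{\tau\in\RR}\ \lim_{T\to\infty}\frac\pi T\sum_{\substack{|t|\le T\\ \varphi(it)=1/2+i\tau}}\frac1{|\varphi'(it)|}.
\end{equation}
\end{thm}

If (d) fails, then $u$ vanishes on a piece of a hypersurface, where $J(\Phi,w)\le1$. Hence Theorem~\ref{thm:compact} contains the Hessian criterion of \cite{BB}. Their result in degree $2$ also follows in a few lines (Lemma~\ref{lem:quad}).

Condition (c) is an atorality condition in the sense of \cite{AMS}. Condition (d) and formula \eqref{eq:ess} are in the spirit of the Clark measure criterion of Cima and Matheson \cite{CM}, which Doubtsov \cite{Do} has studied for maps from $\DD^d$ to $\DD$. We take a different route, which also measures how compact $\Cp$ is.

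Let $a_n(\Cp)$ be the $n$th approximation number of $\Cp$. Queff\'elec and Seip \cite{QS} found its order up to a power of $\log n$ for symbols of degree $1$. Bayart and Brevig \cite[Sec.~8]{BB} did the same for the symbols they call boundary regular. Bayart and Kouroupis \cite{BK} described membership in $S_p$, for $p\ge2$ and symbols with bounded imaginary part, by means of the mean counting function. We obtain an asymptotic formula for every polynomial symbol, using the following extension of the compactness index of \cite{BB}.

\begin{defn}
For $q>0$ and $\tau\in\RR$, let $F_{q,\tau}=|v-\tau|^{q-1}u^{-q}$. The \emph{compactness index} of $\varphi$ is
\[\eta_\varphi=\tfrac12\sup\big\{q>0\,:\,F_{q,v(w)}\text{ is integrable near }w\text{ for every }w\in Z\big\}.\]
\end{defn}

\begin{thm}\label{thm:asymp}
Let $\varphi$ be as in Theorem~\ref{thm:compact}, with $\Cp$ compact. Then $\eta_\varphi$ is a rational number in $(0,(d-1)/2]$, and there are $c>0$ and $\beta\ge0$ such that
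\[a_n(\Cp)\sim c\,n^{-\eta_\varphi}(\log n)^\beta.\]
In particular, $\Cp\in S_p$ if and only if $p\eta_\varphi>1$. Moreover:
\begin{itemize}
\item Either $2\beta\in\{0,\ldots,d-1\}$ or $2(\beta-\eta_\varphi)\in\{0,\ldots,d-2\}$.
\item If each $w\in Z$ has a neighbourhood over which the integral of $F_{q,v(w)}$ is $O\big((2\eta_\varphi-q)^{-1}\big)$ as $q\uparrow2\eta_\varphi$, then $\beta=0$.
\end{itemize}
\end{thm}

We shall see that the logarithms in the upper bounds of \cite{QS} and \cite{BB} just mentioned can be removed. On the other hand, there is a cubic symbol with $a_n(\Cp)\sim c(\log n/n)^{1/4}$. Our last theorem says how slow the decay can be in a given degree, whatever the dimension.

\begin{thm}\label{thm:degree}
Let $\varphi$ be a polynomial symbol of degree $m$ with unrestricted range.
\begin{itemize}
\item If $\Cp$ is compact, then $a_n(\Cp)\ll n^{-1/(8m^2)}$.
\item If $m\le2$ and the complex dimension is at least $2$, then $a_n(\Cp)\ll n^{-1/6}$.
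\end{itemize}
The exponent $1/6$ is attained. The order $m^{-2}$ is optimal: for each $k\ge1$ there is a symbol of degree at most $36k$ such that $\Cp$ is compact and $a_n(\Cp)\gg n^{-1/(4k^2)}$.
\end{thm}

For comparison, the estimates of \cite{BB} give $a_n(\Cp)\ll(\log n/n)^{1/16}$ in degree $2$. We do not determine the best exponent for a fixed $m\ge3$.

\subsection*{Organization}
\begin{itemize}
\item Section~\ref{sec:prelim} reduces $\Cp$ to a Laplace transform.
\item Section~\ref{sec:weyl} establishes a Weyl law for its approximation numbers.
\item Sections~\ref{sec:compact}, \ref{sec:asymp} and \ref{sec:degree} prove Theorems~\ref{thm:compact}, \ref{thm:asymp} and \ref{thm:degree}.
\item Section~\ref{sec:ex} gives examples and answers a question from \cite{BB} on cubic symbols.
\end{itemize}

\subsection*{Notation}
We write $f\ll g$ if $f\le Cg$, where $C$ may depend on $\varphi$, and $f\asymp g$ if also $g\ll f$. The Haar probability measure of $\TT^d$ is $\mathbf m$, we put $z_j=e^{i\theta_j}$, and $\mathbf 1=(1,\ldots,1)$. For a bounded operator $T$ and $\lambda>0$, let $\nn(\lambda,T)=\#\{n:a_n(T)^2>\lambda\}$. This is the supremum of the dimensions of the finite-dimensional subspaces on which $\|Tx\|^2>\lambda\|x\|^2$ for $x\neq0$. The Hilbert--Schmidt norm is $\|\cdot\|_2$.

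\section{Preliminaries}\label{sec:prelim}
From now on, $\Phi$ is a polynomial with $\Phi(\DD^d)\subset\CC_0$ and $Z\ne\emptyset$, and $\varphi$ is a symbol with Bohr lift $\Phi$. Since $u$ is real-analytic and has positive mean, $\mathbf m(Z)=0$. The first part of the next lemma is the Julia--Carath\'eodory property used in \cite[Sec.~3]{BB}.

\begin{lem}\label{lem:JC}
At every $w\in Z$, the derivatives $\partial v/\partial\theta_j$ are non-positive and their sum is negative. Moreover, $|\nabla u|\ll\sqrt u$ on $\TT^d$.
\end{lem}
\begin{proof}
The number $\partial v/\partial\theta_j=\re(z_j\partial_j\Phi)$ is the radial derivative of $\re\Phi$ in the $j$th variable, so it is non-positive at $w$. The sum is the derivative of $\re\Phi(rw)$ at $r=1$, which is at most $-\re\Phi(0)/2$ by Harnack's inequality. For the last claim, take a small fixed $h>0$ in $0\le u(\theta-h\nabla u)\le u-(h-Ch^2)|\nabla u|^2$.
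\end{proof}

Near each point of $Z$ we therefore have analytic coordinates $(t,y)$, where $t=v$ and $y$ consists of $d-1$ of the angles. Cover $Z$ by finitely many such charts, and write $d\mathbf m=\rho_\nu(t,y)\,dt\,dy$ in the $\nu$th one. The measures $\rho_\nu(t,y)\,dy$ patch together to a measure $\sigma_t$ on the level set $\{v=t\}$, which is $(2\pi)^{-d}|\nabla v|^{-1}$ times surface measure.

Choose smooth real functions $\chi_\nu$, compactly supported in these charts, such that $\chi=\sum\chi_\nu^2$ is at most $1$ and equals $1$ near $Z$. For $t\in\RR$ and $\xi,\lambda>0$, define
\[W(t,\xi)=2\pi\int\chi e^{-2\xi u}\,d\sigma_t,\qquad N(\lambda)=\frac1{2\pi}\operatorname{area}\{(t,\xi):W(t,\xi)>\lambda\}.\]
The function $W$ is bounded, continuous and non-increasing in $\xi$. It vanishes for $t$ outside a compact interval.

We now replace the zeta function by its pole, as was done for Helson matrices in \cite{MP}.

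\begin{lem}\label{lem:reduce}
The formula $Ag(z)=\int_0^\infty e^{-\xi\Phi(z)}g(\xi)\,d\xi$ defines a bounded operator from $L^2(0,\infty)$ to $L^2(\TT^d)$. For every $\veps>0$,
\[\nn\big((1+\veps)\lambda,\Cp\big)\le\nn(\lambda,\sqrt\chi A)+O_\veps(\lambda^{-\veps}),\]
and the same holds with the two operators interchanged.
\end{lem}
\begin{proof}
Call an operator negligible if its approximation numbers are $O(n^{-M})$ for every $M$. Integral operators on $\TT^d$ with smooth kernels are negligible.

Let $Df=f(1/2+\Phi)$. Then $\|Df\|_{L^2(\TT^d)}=\|\Cp f\|$ for Dirichlet polynomials $f$, and hence on $\mathcal H^2$. Tested on functions which vanish near $Z$, the operators $DD^*$ and $AA^*$ have the kernels
\[\zeta\big(1+\Phi(z)+\overline{\Phi(z')}\big)\qquad\text{and}\qquad\big(\Phi(z)+\overline{\Phi(z')}\big)^{-1}.\]
Since $\zeta(1+s)-1/s$ is entire, $A$ is bounded and $DD^*-AA^*$ is negligible. The kernel of $(1-\chi)AA^*(1-\chi)$ is smooth, so $(1-\chi)A$ is negligible, and so is $A^*A-A^*\chi A$. The lemma now follows from $a_n(T)^2=a_n(TT^*)=a_n(T^*T)$ and $a_{j+k-1}(S+T)\le a_j(S)+a_k(T)$.
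\end{proof}

\section{A Weyl Law}\label{sec:weyl}
The next result does not assume compactness, and its terms may be infinite.

\begin{thm}\label{thm:weyl}
For each $\veps\in(0,1)$ there is a constant $C$ such that, for all $\lambda>0$,
\[(1-\veps)N\big((1+\veps)\lambda\big)-C(1+\lambda^{-\veps})\le\nn(\lambda,\Cp)\le(1+\veps)N\big((1-\veps)\lambda\big)+C(1+\lambda^{-\veps}).\]
\end{thm}

The proof is a version of the Tulovskii--Shubin method of approximate spectral projections \cite{Sh}. See \cite{Pu} for an earlier reduction of Toeplitz operators to pseudodifferential ones. The point here is that the inequality $|\nabla u|\ll\sqrt u$ makes $W$ vary slowly, however degenerate $u$ may be.

\subsection*{Tools}
Let $\mathcal K$ be a Hilbert space. For $p(t,\xi)$ with values in $\CC$, $\mathcal K$ or $\mathcal K^*$, put
\[\Op(p)f(t)=(2\pi)^{-1/2}\int_\RR e^{it\xi}p(t,\xi)\hat f(\xi)\,d\xi,\]
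where the Fourier transform is unitary. For scalar $p$ we have $\|\Op(p)\|_2^2=(2\pi)^{-1}\iint|p|^2$. Let $S^\mu$ be the class $S^\mu_{9/10,\,3/5}$, defined by
\[\|\partial_t^j\partial_\xi^kp\|\ll_{j,k}(1+|\xi|)^{\mu+3j/5-9k/10}.\]
We use the following standard facts \cite[Ch.~18]{Ho}, in which all bounds depend on finitely many seminorms. Symbols in $S^0$ give bounded operators on $L^2$. If $p\in S^\mu$, then $\Op(p)^*$ has symbol $p^*$ modulo $S^{\mu-3/10}$. If also $p'\in S^{\mu'}$, then
\begin{equation}\label{eq:comp}
\Op(p)\Op(p')=\sum_{k<n}\frac{(-i)^k}{k!}\Op(\partial_\xi^kp\,\partial_t^kp')+\Op(r_n),\qquad r_n\in S^{\mu+\mu'-3n/10}.
\end{equation}

Let $R$ be a large parameter. Call a family of symbols \emph{admissible} if it is bounded in $S^0$ and its members vanish for $\xi\le R$. Such symbols are $O(R^{-\mu})$ in $S^\mu$ for each $\mu>0$. For admissible symbols we thus have $\|\Op(r_n)\|\ll R^{-3n/10}$ in \eqref{eq:comp}, and $\|\Op(p)^*-\Op(p^*)\|\ll R^{-3/10}$. It follows that, as $R\to\infty$,
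\begin{equation}\label{eq:norm}
p\text{ admissible and }\sup\|p\|\le1\quad\Longrightarrow\quad\|\Op(p)\|\le1+o(1).
\end{equation}
Indeed, fix $L>1$, and let $P=\Op(p)$ and $S=\Op\big(L-(L^2-\|p\|^2)^{1/2}\big)$. The last symbol is admissible, so $P^*P+(L-S)^*(L-S)=L^2+o(1)$. For $\mathcal K^*$-valued $p$, use $PP^*$ instead.

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Take $\mathcal K=\bigoplus_\nu L^2(\RR^{d-1})$. Let $b(t,\xi)=0$ for $\xi\le0$, and
\[b(t,\xi)=\big(\sqrt{2\pi\rho_\nu}\,\chi_\nu e^{-\xi u}\big)_\nu(t,\cdot)\qquad(\xi>0).\]
Then $\|b\|^2=W$. The operator $B=\Op(b)$ satisfies $\|Bf\|=\|\sqrt\chi Ag\|$, where $g$ is the complex conjugate of $\hat f$ on $(0,\infty)$. By Lemma~\ref{lem:reduce}, it suffices to estimate $\nn(\lambda,B)$.

\emph{Step 1. Symbol estimates.} Let $\xi\ge1$. Lemma~\ref{lem:JC} gives $|\partial_t^j(\xi u)|\ll\xi^{j/2}(1+\xi u)$, and so
\[|\partial_t^j\partial_\xi^ke^{-\xi u}|\ll\xi^{j/2-k}(1+\xi u)^{j+k}e^{-\xi u}.\]
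Where $\xi u>\xi^{1/10}$, this decays faster than any power of $\xi$. Where $\xi u\le\xi^{1/10}$, we have $\chi=1$ once $\xi$ is large. Therefore, for every $M$,
\begin{equation}\label{eq:b}
\|\partial_t^j\partial_\xi^kb\|\ll_{j,k,M}\xi^{3j/5-9k/10}\big(\sqrt W+\xi^{-M}\big).
\end{equation}

Fix $\veps\in(0,1/10)$ and assume that $\lambda\ge R^{-1/\veps}$. Constants may now depend on $\veps$, and $o(1)$ refers to $R\to\infty$, uniformly in $\lambda$. For $\xi\ge R$ we may replace $\xi^{-M}$ by $\sqrt\lambda$ in \eqref{eq:b}. It follows that $|\partial_t^j\partial_\xi^kW|\ll\xi^{3j/5-9k/10}(W+\lambda)$ there.

Let $\Theta=1+\veps$. Choose a smooth $h:\RR\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[\Theta,\infty)$. For $l=0,1,2$, set
\[\omega_l=h(\Theta^{-l}\xi/R),\qquad e_l=\omega_l\,h(\Theta^{-l}W/\lambda),\qquad E_l=\Op(e_l).\]
Note that $1-e_l$ vanishes to infinite order on the support of $e_{l+1}$. By the chain rule, the symbols
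\[e_l,\qquad\omega_lb,\qquad e_1b,\qquad\lambda^{-1/2}(\omega_1-e_1)b,\qquad p=\sqrt\lambda\,e_1b^*/W\]
are admissible. The last two are bounded by $\Theta$ and $1$, respectively. On the support of $e_1$,
\begin{equation}\label{eq:p}
\|\partial_t^j\partial_\xi^kp\|\ll\xi^{3j/5-9k/10}\sqrt{\lambda/W}.
\end{equation}

The operator $B-\Op(\omega_lb)$ involves only $0<\xi\le2R$. Replace $e^{-\xi\Phi}$ by its Taylor polynomial in $\xi$ of degree $\lceil CR\rceil$, with $C$ large. This approximates $B-\Op(\omega_lb)$ by an operator of rank $O(R)$, with error $O(e^{-R})=o(\sqrt\lambda)$.

\emph{Step 2. The upper bound.} Let $B_1=\Op(e_1b)$. By \eqref{eq:comp} with $n$ large, $\|B_1(I-E_0)\|=o(\sqrt\lambda)$. Suppose that $\|B_1^*x\|\ge\veps\sqrt\lambda\|x\|$ on a finite-dimensional space $V$. Then $I-E_0^*$ has norm $o(1)$ on $B_1^*V$, whence
\[(1-o(1))\dim V\le\|E_0\|_2^2\le N(\lambda).\]
Thus $\nn(\veps^2\lambda,B_1)\le(1+o(1))N(\lambda)$. By \eqref{eq:norm}, $\|\Op(\omega_1b)-B_1\|\le(\Theta+o(1))\sqrt\lambda$. For large $R$ we conclude that
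\[\nn\big((1+3\veps)^2\lambda,B\big)\le(1+\veps)N(\lambda)+O(R).\]

\emph{Step 3. The lower bound.} We have $p\,\omega_0b=\sqrt\lambda\,e_1$. By \eqref{eq:b} and \eqref{eq:p}, the symbol $\partial_\xi^kp\,\partial_t^k(\omega_0b)$ is $O(\sqrt\lambda R^{-3k/10})$ in $S^0$. Hence \eqref{eq:comp} and \eqref{eq:norm} give
\begin{equation}\label{eq:param}
\|\Op(p)\Op(\omega_0b)-\sqrt\lambda E_1\|=o(\sqrt\lambda),\qquad\|\Op(p)\|\le1+o(1).
\end{equation}
For $R'>R$, let $E'=\Op\big(e_2(1-h(\xi/R'))\big)$. The symbol of $(I-E_1)E'$ is bounded in $S^{-1}$ and vanishes for $t$ outside a fixed compact interval. So $\|(I-E_1)E'\|_2\ll1$. Let $\Pi$ be the spectral projection of $|I-E_1|$ for $[0,\veps]$. Then
\[\|E'\|_2^2=\|\Pi E'\|_2^2+\|(I-\Pi)E'\|_2^2\le\|E'\|^2\operatorname{rank}\Pi+\veps^{-2}\|(I-E_1)E'\|_2^2.\]
Using \eqref{eq:norm} and letting $R'\to\infty$, we get $(1+o(1))\operatorname{rank}\Pi\ge N(\Theta^3\lambda)-O(R)$. On the range of $\Pi$, \eqref{eq:param} shows that $\|\Op(\omega_0b)x\|\ge(1-\veps-o(1))\sqrt\lambda\|x\|$. For large $R$ we conclude that
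\[\nn\big((1-2\veps)^2\lambda,B\big)\ge(1-\veps)N(\Theta^3\lambda)-O(R).\]
It remains to take $R=R_0+\lambda^{-\veps}$, with $R_0$ large, and to rename $\veps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:compact}}\label{sec:compact}

\begin{lem}\label{lem:ess}
We have $\|\Cp\|_e^2=2\pi\max_\tau\sigma_\tau(Z_\tau)$, and the limit in \eqref{eq:ess} equals $2\pi\sigma_\tau(Z_\tau)$.
\end{lem}
\begin{proof}
As $\xi\to\infty$, the function $W(t,\xi)$ decreases to $2\pi\sigma_t(Z_t)$. This limit is upper semicontinuous, so it has a maximum $\lambda_0$, attained at some $\tau$. If $\lambda>\lambda_0$, then $W<\lambda$ for all large $\xi$ by compactness, and $N(\lambda)<\infty$. If $u(\tau,y)=0$, then $u(t,y)\ll(t-\tau)^2$. Hence
\[W(t,\xi)\ge e^{-C\xi(t-\tau)^2}(\lambda_0-C|t-\tau|).\]
For $\lambda<\lambda_0$, it follows that $W>\lambda$ on a set $\{\xi\ge1,\ |t-\tau|\le c\xi^{-1/2}\}$, which has infinite area. Since $\|\Cp\|_e=\lim a_n(\Cp)$, Theorem~\ref{thm:weyl} gives the first claim.

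Now fix any $\tau$. Let $X=-\sum(\log n_j)\partial/\partial\theta_j$ be the generator of the flow $\mathcal T_hz=(n_j^{-ih}z_j)_j$. On $Z$ we have $Xu=0$ and, by Lemma~\ref{lem:JC}, $Xv>0$. For small $\delta$, the map $(h,z)\mapsto\mathcal T_hz$ is therefore injective on $[0,\delta]\times Z_\tau$, and it pulls $\mathbf m$ back to $Xv(z)\,dh\,d\sigma_\tau(z)$.

Define $G(\mathcal T_hz)=1/(\delta Xv(z))$ on the image and $G=0$ elsewhere. The boundary of $Z_\tau$ in $\{v=\tau\}$ is $\sigma_\tau$-null, since $u$ is analytic there. So $G$ is Riemann integrable. By the Kronecker--Weyl theorem, its mean along the orbit of $\mathbf 1$ is $\int G\,d\mathbf m=\sigma_\tau(Z_\tau)$. This is the second claim, because $|\varphi'(it)|=Xv(\mathcal T_t\mathbf 1)$ whenever $\mathcal T_t\mathbf 1\in Z$.
\end{proof}

For $w\in Z_\tau$, let $K(w)$ be the order of vanishing at $w$ of the restriction of $u$ to $\{v=\tau\}$. We call it the \emph{contact order}, after the related notion for stable polynomials \cite{BKPS}. It is even or infinite.

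\begin{lem}\label{lem:factor}
Let $P=\Phi-i\tau$ have total degree $m$.
\begin{itemize}
\item[(i)] If $P$ and $P^*$ are not coprime, then $P$ has a non-constant polynomial factor $Q$ with $Q(0)=1$ such that, for every $z\in\TT^d$, all zeros of $\zeta\mapsto Q(\zeta z)$ lie on $\TT$. Moreover, $Z_\tau$ has positive $(d-1)$-dimensional measure.
\item[(ii)] If $P$ and $P^*$ are coprime, then $K(w)\le4m^2$ for every $w\in Z_\tau$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $Q$ be a non-constant polynomial factor of $P$ which divides $P^*$. It has no zeros in $\DD^d$, and none with all $|z_j|>1$. This gives the first claim. For almost every $z'\in\TT^{d-1}$, the polynomial $\zeta\mapsto Q(\zeta,\zeta z')$ is non-constant. Hence the Lipschitz map $z\mapsto(z_2/z_1,\ldots,z_d/z_1)$ sends $Z_\tau$ onto a set of full measure.

(ii) We may assume that $\partial v/\partial\theta_1(w)\ne0$, so that $y=(\theta_2,\ldots,\theta_d)$. Let $n\ge1$ be the degree of $P$ in $z_1$, and let $\mathcal R$ be the resultant of $P$ and $z_1^nP^*$ with respect to $z_1$. Since $z_1$ does not divide $P$, coprimality gives $\mathcal R\ne0$. As $\mathcal R$ lies in the ideal generated by $P$ and $P^*$, we have $|\mathcal R|\ll|P|$ on $\TT^d$. On $\{v=\tau\}$ we have $P=u$, so $K(w)\le\ord\mathcal R$. Sylvester's determinant shows that $\mathcal R$ is a trigonometric polynomial in $y$ whose frequencies have $\ell^1$-norm at most $2m^2$.

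It remains to check that a non-zero trigonometric polynomial $F$ whose frequencies have $\ell^1$-norm at most $D$ vanishes to order at most $2D$, say at $0$. We use induction on the number of variables. Write $F=\sum_{|j|\le l}F_j(y')e^{ijy_1}$, where $F_l$ or $F_{-l}$ is non-zero. By Vandermonde's determinant, each $F_j$ is a linear combination of the functions $\partial_{y_1}^kF(0,y')$ with $k\le2l$. For the non-zero extreme coefficient we get $\ord F-2l\le\ord F_{\pm l}\le2(D-l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Lemma~\ref{lem:ess} gives \eqref{eq:ess}. Since $Xv\asymp1$ on $Z$, it also shows that (a), (d) and (e) are equivalent. Lemma~\ref{lem:factor}(i) shows that (d) implies (c), and clearly (b) implies (a).

Assume (c), and let $w\in Z$ and $K\ge K(w)$. Some derivative of $u$ of order $K(w)$, in a fixed direction of the $y$-space, is bounded away from $0$ near $w$. If $|f^{(k)}|\ge1$ on an interval, then $\{|f|\le x\}$ has measure $O_k(x^{1/k})$, see \cite{CCW}. By Fubini's theorem, $w$ has a neighbourhood $\mathcal U$ such that
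\begin{equation}\label{eq:sub}
\sigma_t(\mathcal U\cap\{u\le x\})\ll x^{1/K}\qquad(t\in\RR,\ x>0).
\end{equation}
By Lemma~\ref{lem:factor}(ii) we may take $K=4m^2$ for all $w$, where $m$ is the total degree of $\Phi$. Compactness of $Z$ gives $W\ll\xi^{-1/K}$, and so $N(\lambda)\ll\lambda^{-K}$. Theorem~\ref{thm:weyl} now yields
\begin{equation}\label{eq:8m}
a_n(\Cp)\ll n^{-1/(8m^2)},
\end{equation}
which proves (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:asymp}}\label{sec:asymp}
We assume that $\Cp$ is compact and look for the asymptotics of $N(\lambda)$. As in the classical study of Laplace integrals and complex powers \cite{At}, we first make the data monomial.

We use Hironaka's theorem \cite{Hi,BM} in the following form. For a real-analytic $F\not\equiv0$ on $\TT^d$, there are a compact real-analytic manifold $M$ and a surjective analytic map $\varpi:M\to\TT^d$ which is a diffeomorphism between open sets of full measure. Near each point of $M$, in suitable coordinates, $F\circ\varpi$ and the Jacobian of $\varpi$ are monomials times non-vanishing analytic functions.

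\subsection*{Step 1. Monomial pieces}
Fix $\tau$ and take $F=u(v-\tau)$. Both factors of $F$ then become monomials times units. Around each point of the compact set $M_\tau=\varpi^{-1}(\operatorname{supp}\chi\cap\{v=\tau\})$, we obtain coordinates $y$ in a small cube such that
\[|v-\tau|=|y|^\alpha,\qquad 2u=U(y)|y|^{\alpha+f},\qquad d\mathbf m=V(y)|y|^{\alpha+b-\mathbf 1}\,dy.\]
Here $|y|^\alpha=\prod|y_i|^{\alpha_i}$, the functions $U$ and $V$ are positive, and $\alpha,f,b\in\mathbb Z^d$. The vector $\alpha$ is non-negative and non-zero, which allowed us to absorb a unit into one coordinate. In this chart,
\begin{equation}\label{eq:Fq}
F_{q,\tau}\,d\mathbf m\asymp|y|^{b-qf-\mathbf 1}\,dy.
\end{equation}
By \eqref{eq:sub}, $F_{q,\tau}$ is integrable near $\operatorname{supp}\chi$ for all small $q>0$. So $b_i-qf_i>0$ for all small $q>0$. If $f_i\le0$, this inequality persists for all $q>0$.

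Cover $M_\tau$ by finitely many charts, and take a subordinate partition of unity near $M_\tau$ whose members are positive at the centres of their charts. It sums to $1$ above $\operatorname{supp}\chi\cap\{|v-\tau|\le r_\tau\}$ for some $r_\tau\in(0,1)$. A \emph{piece at $\tau$} is an open orthant of one of these charts. The sign of $v-\tau$ is constant on each piece.

Fix $w_0\in Z$ and put $\tau_0=v(w_0)$. By Cousin's lemma, we can cover the $t$-support of $W$ by finitely many non-overlapping intervals, each with a distinguished endpoint $\tau$ and with length at most $r_\tau$. We arrange that $\tau_0$ is the distinguished endpoint of two intervals, one on each side. For each interval, we keep the pieces at $\tau$ which lie on the same side of $\tau$.

Let $q_0$ be the least of the ratios $b_i/f_i$ with $f_i>0$, over all the pieces kept. By \eqref{eq:Fq}, $F_{q,\tau_0}$ is integrable near $w_0$ for $0<q<q_0$. It is not integrable for $q\ge d-1$, because $u\ll\operatorname{dist}(\cdot,w_0)^2$ and $v$ is a coordinate. So $q_0$ is a rational number in $(0,d-1]$. Put $\gamma=1/q_0$.

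On one of our intervals, substitute
\[|t-\tau|=e^{-T},\qquad\xi=e^{T+\ell},\qquad dt\,d\xi=e^\ell\,dT\,d\ell,\]
where $T>T_0>0$. On each piece, substitute $|y_i|=e^{-x_i}$ with $x\in(0,\infty)^d$. Write $dx=d\mu_T\,dT$, where $\mu_T$ is carried by $\{\alpha\cdot x=T\}$. Then, almost everywhere, $W$ is the sum over the pieces of $e^{-q_0\ell}H(T,\ell)$, where
\begin{equation}\label{eq:H}
H(T,\ell)=\int G(\ell-f\cdot x,e^{-x})\,e^{-g\cdot x}\,d\mu_T(x),\qquad G(s,y)=\psi(y)\exp\big(q_0s-e^sU(y)\big).
\end{equation}
Here $g=b-q_0f$ has non-negative entries, and $\psi$ is $2\pi\chi V$ times a member of the partition of unity. We set $H=0$ for $T\le T_0$.

Call $i$ \emph{critical} if $g_i=0$, and let $k$ be the number of critical indices of the piece. At least one piece has $k\ge1$. A critical index has $f_i>0$. So if $k\ge1$, the centre of the chart lies above $Z$, and $\psi(0)>0$. Such a piece is \emph{narrow}, of slope $\vartheta$, if $\alpha_i/f_i=\vartheta$ for all critical $i$. Otherwise it is \emph{wide}, and then $k\ge2$.

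\subsection*{Step 2. A single piece}

\begin{lem}\label{lem:piece}
There is $\kappa>0$ for which the following holds. If $k=0$, then $H\ll e^{-\kappa(T+|\ell|)}$. If $k\ge1$, put
\[\widetilde H(r,\ell)=\begin{cases}\ell^{1-k}H(\vartheta\ell+r,\ell)&\text{for a narrow piece,}\\ \ell^{2-k}H(r\ell,\ell)&\text{for a wide piece.}\end{cases}\]
Then $\widetilde H\ll e^{-\kappa|r|}$ for $\ell\ge1$. As $\ell\to\infty$, the function $\widetilde H(r,\ell)$ converges for almost every $r$, and its limit is positive on a set of positive measure.
\end{lem}
\begin{proof}
Put the critical indices first. Split $x=(x',x'')$ accordingly, and likewise $\alpha$, $f$ and $g$. Let $s=\ell-f\cdot x$ and $D=1+|s|+|x''|$. The integrand in \eqref{eq:H} is $O(e^{-cD})$ for some $c>0$. If $k=0$, then $T+|\ell|\ll D$, and the claim follows.

Let $k\ge1$. The entries of $f'$ are positive and $f'\cdot x'=\ell-s-f''\cdot x''$, so $|x'|\ll\ell D$. We also have $|r|\ll D$. Indeed, $r=\alpha\cdot x/\ell$ for a wide piece, while for a narrow piece
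\begin{equation}\label{eq:r}
r=\alpha''\cdot x''-\vartheta(s+f''\cdot x'').
\end{equation}
In each of the following sets of parameters, $\mu_T$ is a constant multiple of Lebesgue measure.
\begin{itemize}
\item For a narrow piece with $\vartheta>0$, use $x''$ and $x_2,\ldots,x_k$. By \eqref{eq:r}, $s$ depends only on $r$ and $x''$.
\item For a narrow piece with $\vartheta=0$, use $s$, the point $x''$ of the hyperplane $\alpha''\cdot x''=r$, and $x_2,\ldots,x_k$.
\item For a wide piece, arrange that $\alpha_1/f_1\ne\alpha_2/f_2$, and use $s$, $x''$ and $x_3,\ldots,x_k$.
\end{itemize}
The substitution $x'=\ell X$ cancels the power of $\ell$ in $\widetilde H$. Since $|X|+|r|\ll D$, the bound on $\widetilde H$ follows, and dominated convergence applies.

Fix $r$ and the rescaled parameters, and let $\ell\to\infty$. Then $X$ tends to the point determined by $f'\cdot X=1$ and, for a wide piece, $\alpha'\cdot X=r$. For almost all choices, no coordinate of this point is zero. If one is negative, then $x$ leaves the domain of integration. Otherwise $e^{-x'}\to0$.

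Up to a positive constant, the limit of $\widetilde H$ is thus a product of two factors. One is the volume of the polytope cut out of $(0,\infty)^k$ by these equations. The other is the integral of $G(s,(0,e^{-x''}))e^{-g''\cdot x''}$ over the remaining parameters. Since $\psi(0)>0$, the product is positive for all $r$ in the first case, for all large $r$ in the second, and for $r$ strictly between the extreme critical ratios $\alpha_i/f_i$ in the third.
\end{proof}

From here on, $\lambda\to0$ and $L=\log(1/\lambda)$.

\begin{lem}\label{lem:count}
Let $j\ge0$ and $\iota\in\{0,1\}$. Suppose that $0\le F(r,\ell)\ll e^{-\kappa|r|}$ for $\ell\ge1$, and that $F(r,\ell)\to h(r)$ almost everywhere as $\ell\to\infty$. Then
\[\iint_{\{\ell>1,\ \ell^je^{-q_0\ell}F>\lambda\}}\ell^\iota e^\ell\,d\ell\,dr=\lambda^{-\gamma}(\gamma L)^{j\gamma+\iota}\Big(\int h^\gamma\,dr+o(1)\Big).\]
\end{lem}
\begin{proof}
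Let $I(x)$ be the integral of $\ell^\iota e^\ell$ over $\{\ell>1:x\ell^je^{-q_0\ell}>1\}$. Then $I(x)\sim x^\gamma(\gamma\log x)^{j\gamma+\iota}$ as $x\to\infty$, and $I(x)\ll x^\gamma\log^{j\gamma+\iota}(2+x)$ for all $x>0$. For almost every $r$ and every $\veps>0$, the inner integral lies between $I((h(r)-\veps)_+/\lambda)$ and $I((h(r)+\veps)/\lambda)$, up to $O_{r,\veps}(1)$. It is also at most $I(Ce^{-\kappa|r|}/\lambda)\ll e^{-\kappa\gamma|r|}\lambda^{-\gamma}L^{j\gamma+\iota}$. Dominated convergence finishes the proof.
\end{proof}

\subsection*{Step 3. Adding the pieces}
Let $\delta$ be the largest of the numbers $(k-1)\gamma$ for narrow pieces and $(k-2)\gamma+1$ for wide pieces, over all the intervals. Put $\Lambda=\lambda^{-\gamma}L^\delta$. Since $W\ll\xi^{-1/K}$, the part of $\{W>\lambda\}$ where $\ell\le1$ has area $O(L)=o(\Lambda)$. We may therefore restrict all sets to $\ell>1$.

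On a fixed interval, write $W=W_1+\cdots+W_n$, with one term for each slope and one for all the wide pieces. Here a piece with $k=0$ is treated as a narrow piece with slope $0$, $k=1$ and limit zero. Lemma~\ref{lem:count} applies to each $W_i$. We take for $j$ the largest power of $\ell$ that occurs, with $\iota=0$ for narrow pieces and $\iota=1$ for wide ones. Hence
\[\operatorname{area}\{W_i>\lambda\}=(C_i+o(1))\Lambda,\qquad C_i\ge0.\]
By the choice of $\delta$, some $C_i$ is positive on at least one interval.

If $i\ne i'$, then $\{W_i>\lambda\}\cap\{W_{i'}>\lambda\}$ has area $o(\Lambda)$. To see this, we may assume that $W_i$ consists of narrow pieces of slope $\vartheta$. Let $\Sigma=\{|T-\vartheta\ell|\le\rho\}$. Applied to $W_i1_{\Sigma^c}$, Lemma~\ref{lem:count} gives an area of at most $(Ce^{-\kappa\gamma\rho}+o(1))\Lambda$. Applied to $W_{i'}1_\Sigma$, it gives $o(\Lambda)$, because $1_\Sigma\to0$ for almost every $r$ in the coordinates attached to $W_{i'}$. Now let $\rho\to\infty$.

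For small $\veps>0$ we have
\[\bigcup_i\{W_i>\lambda\}\subset\{W>\lambda\}\subset\bigcup_i\{W_i>(1-n\veps)\lambda\}\cup\bigcup_{i\ne i'}\{W_i>\veps\lambda,\ W_{i'}>\veps\lambda\}.\]
So the constants $C_i$ add up, and $N(\lambda)\sim C\lambda^{-\gamma}L^\delta$ with $C>0$. Theorem~\ref{thm:weyl} then gives $\nn(\lambda,\Cp)\sim N(\lambda)$. Inverting this relation, we find
\[a_n(\Cp)\sim c\,n^{-q_0/2}(\log n)^\beta,\qquad\beta=\delta q_0/2.\]
The possible values of $\beta$ are as stated, since $k\le d$.

This formula shows that $q_0$ does not depend on $w_0$. Hence $F_{q,v(w)}$ is integrable near every $w\in Z$ when $0<q<q_0$. Conversely, take a piece with $k\ge1$, centred above $w\in Z$. By \eqref{eq:Fq}, the integral of $F_{q,v(w)}$ over any neighbourhood of $w$ is infinite for $q\ge q_0$, and is $\gg(q_0-q)^{-k}$ as $q\uparrow q_0$. Thus $q_0=2\eta_\varphi$. Under the last hypothesis of the theorem, every piece has $k\le1$, and so $\delta=\beta=0$.\qed

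\section{Proof of Theorem~\ref{thm:degree}}\label{sec:degree}
The first estimate is \eqref{eq:8m}, applied to an optimal lift.

\subsection*{Optimality of the order $m^{-2}$}
On $\TT^2$, put $\psi=4k(\theta_1+\theta_2)$, $\omega=e^{i\psi}$, and
\[T=\tfrac18\sin^{2k}\tfrac{\theta_1}2,\qquad T'=\tfrac18\sin^{2k}\tfrac{\theta_1+\theta_2}2,\qquad S=\sin\psi-T.\]
Define
\[\Phi=2S(S-i\cos\psi)-4S^2(iT\omega+2T^2\omega^2)+T'\omega^2.\]
Inserting $2S=i\bar\omega-2T-i\omega$ and $S-i\cos\psi=-i\omega-T$, we get $\Phi=1+T'\omega^2+\sum_{j=1}^4p_j(T)\omega^j$ with $\deg p_j\le4$. So $\Phi$ is a polynomial in $z_1,z_2$ of degree at most $36k$. Since $\cos2\psi\ge1-4S^2-4T^2$, we have $u\ge(S^2+T')/2$. Hence $\Phi(\DD^2)\subset\CC_0$ and $Z=\{\mathbf 1\}$, and $\Cp$ is compact by Theorem~\ref{thm:compact}.

Near $\mathbf 1$ we have $|\theta_1+\theta_2|\ll|S|+T$, so $T'\ll S^2+\theta_1^{4k^2}$. Also $u\ll S^2+T'$ and $v=-2S\cos\psi+O(S^2+T')$. It follows that $u\ll v^2+\theta_1^{4k^2}$. In the coordinates $(v,\theta_1)$, the integral of $F_{q,0}$ with respect to $v$ is therefore $\gg|\theta_1|^{-2k^2q}$. Thus $\eta_\varphi\le1/(4k^2)$, and Theorem~\ref{thm:asymp} gives the lower bound.

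\subsection*{The case of degree at most $2$}
We need two lemmas. With Theorem~\ref{thm:compact}, the first one recovers the compactness result of \cite{BB} in degree $2$.

\begin{lem}\label{lem:quad}
Suppose that $P=\Phi-i\tau$ has degree at most $2$ and is not coprime to $P^*$. Then $P$ depends on only one variable, or $P=c(1+\omega z_jz_k)$ with $c>0$ and $|\omega|=1$.
\end{lem}
\begin{proof}
Let $Q$ be as in Lemma~\ref{lem:factor}(i). Its top homogeneous part is unimodular on $\TT^d$, so it is a monomial.

If $\deg Q=1$, we may assume that $Q=1-z_1$. Write $P=\sum P_\alpha(z_1)z'^{\alpha}$, where $z'=(z_2,\ldots,z_d)$. For $\alpha\ne0$, the function $P_\alpha/2$ is a Fourier coefficient of $u(z_1,\cdot)$. Since $u$ vanishes to second order on $\{z_1=1\}$, the polynomial $(1-z_1)^2$ divides $P_\alpha$. Hence $P_\alpha=0$.

If $\deg Q=2$, then $P=c(1+Q_1+Q_2)$, with $Q_j$ homogeneous of degree $j$. Evaluating at $\pm z$, we get $|\re(cQ_1)|\le\re(c(1+Q_2))$ on $\TT^d$. As $|Q_2|=1$, this forces $c>0$. The right-hand side then has a double zero on each circle $\{\zeta z:\zeta\in\TT\}$, so $Q_1=0$.
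\end{proof}

We write $x_j=1-z_j$ and $\ell(x)=\sum a_jx_j$.

\begin{lem}\label{lem:six}
Let $a_1,a_2>0$ with $a_1+a_2\le1$, and let $S$ be a real quadratic form. Suppose that
\[\Psi=\sum_{j=1}^2a_j(x_j+x_j^2/2)-\ell(x)^2+iS(x)\]
maps $\DD^2$ into $\CC_0$ and is coprime to $\Psi^*$. Then its contact order at $\mathbf 1$ is at most $6$.
\end{lem}
\begin{proof}
Put $\zeta_j=1/x_j=1/2+iX_j$, so that $X_j=\frac12\cot(\theta_j/2)$ on the torus. Consider the cubic
\[\Gamma=\frac{\Psi}{(x_1x_2)^2}=a_1\zeta_2^2(\zeta_1+\tfrac12)+a_2\zeta_1^2(\zeta_2+\tfrac12)-(a_1\zeta_2+a_2\zeta_1)^2+iS(\zeta_2,\zeta_1).\]
By Lemma~\ref{lem:factor}(ii), $\Gamma$ does not vanish on any line in the real $X$-plane. Suppose that the contact order is at least $8$. As we approach $\mathbf 1$ along the curve $\im\Psi=0$, we have $\ell(\theta)=O(|\theta|^2)$. On this curve, therefore,
\[|X|\to\infty,\qquad a_2X_1+a_1X_2=O(1),\qquad\Gamma=O(|X|^{-4}).\]

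\emph{The case $a_1\ne a_2$.} Use the coordinates $A=a_2X_1+a_1X_2$ and $B=X_1+X_2-A$. Put $r_j=(1-a_j)/a_j>0$ and $\Sigma=r_1+r_2$. The cubic part of $\Gamma$ is $-iX_1X_2A$, a multiple of $A(B-r_1A)(B-r_2A)$. The real part of $\Gamma$ has degree $2$, with leading part $-AB$. After adding real constants to $A$ and $B$, we can write
\[\re\Gamma=h-AB,\qquad\im\Gamma=(AB-h)M+p_1(A)+Bp_2(B),\]
with $h\in\RR$, $M$ affine, and real polynomials $p_1,p_2$ with $\deg p_1\le3$.

On the curve we have $|B|\asymp|X|$, $A\to0$ and $p_1(A)+Bp_2(B)=O(|B|^{-3})$. So $p_2=0$ and $p_1(0)=0$. Since $A$ does not divide $\Gamma$, we have $h\ne0$. Then $|A|\asymp1/|B|$, and $p_1$ is a multiple of $A^3$. Thus, for some $\nu\in\CC$, the cubic $\Gamma$ is a multiple of
\[\Gamma_0=(AB-h)(B-\Sigma A+\nu)+r_1r_2A^3.\]
Completing the square gives
\[4A\Gamma_0=(2AB-\Sigma A^2+\nu A-h)^2-\prod_{p=\pm\sqrt{r_1r_2}}\big((2p-\Sigma)A^2+\nu A+h\big).\]
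Now $\Gamma$ and its gradient vanish at $X_1=X_2=i/2$, where $A\ne0$. At this point the square vanishes and the product has a multiple root. Its two factors have no common root, so one of them has a double root. For the corresponding $p$,
\[\nu A=2(\Sigma-2p)A^2,\qquad h=-(\Sigma-2p)A^2,\qquad\text{and hence}\qquad B=(3p-\Sigma)A.\]
At the same point, $\im B/\im A=2/(a_1+a_2)-1=(\Sigma+2p^2)/(2+\Sigma)$. Equating the two ratios gives $(\Sigma-2p)(\Sigma-p+3)=0$. This is impossible, since $\Sigma>2|p|$.

\emph{The case $a_1=a_2=a$.} Now put $A=\zeta_1+\zeta_2$ and $Y=X_1-X_2$. Then
\[4\Gamma/a=(A-A_0)Y^2+sAY+p(A),\qquad p(A)=A^2(A-A_1),\]
where $s\in\RR$, $\re A_0=1$ and $\re A_1=4a-1\le1$. On the curve, $A$ is bounded, $\re A=1$ and $|Y|\asymp|X|$. Taking real parts gives $s=0$ and $\re p(A)=O(Y^{-4})$.

Since $A-A_0$ does not divide $\Gamma$, we have $p(A_0)\ne0$, and so $|A-A_0|\asymp Y^{-2}$. Thus $\re p(A)=O(|A-A_0|^2)$, with $A-A_0$ imaginary. It follows that $p(A_0)$ is imaginary and $p'(A_0)$ is real. This is a contradiction, because $p'(A_0)/p(A_0)=2/A_0+1/(A_0-A_1)$ has positive real part.
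\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:degree}]
Let $\Phi$ be an optimal lift of degree at most $2$ in $d\ge2$ variables. It depends on all of them, and it is not a function of one monomial. By Lemma~\ref{lem:quad}, $\Cp$ is compact.

Let $w\in Z$. We may assume that $w=\mathbf 1$ and $\Phi(\mathbf 1)=0$. By Theorem~\ref{thm:asymp}, it suffices to show that the integral $I(q)$ of $F_{q,0}$ over a small neighbourhood of $\mathbf 1$ is $O((1-3q)^{-1})$ as $q\uparrow1/3$. We distinguish cases as in \cite[Sec.~5]{BB}. By Lemma~\ref{lem:JC},
\[\Phi=\sum a_j(x_j+x_j^2/2)-H(x)+iS(x),\]
where $a_j\ge0$, $\ell\ne0$, and $H$ and $S$ are real quadratic forms. Since $\re(x_j+x_j^2/2)=(1-\cos\theta_j)^2$, we have $u=H(\theta)+O(|\theta|^3)$ and $v=-\ell(\theta)+O(|\theta|^2)$. In particular, $H\ge0$.

If $H$ does not vanish identically on $\ker\ell$, then $K(\mathbf 1)=2$, and $I(q)$ stays bounded by \eqref{eq:sub}.

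If $H=0$, then the cubic term $\frac12\sum\theta_j^2\partial_jS(\theta)$ of $u$ must vanish, so $S=0$. Then every $a_j$ is positive, $u\asymp|\theta|^4$, and $I(q)\asymp\int_0^1r^{d-2-3q}\,dr$, as required. For $d=2$, these symbols have $Z=\{\mathbf 1\}$ and $a_n(\Cp)\sim cn^{-1/6}$, so the exponent is attained.

Otherwise $H$ is a positive multiple of $\ell^2$. Multiplying $\Phi$ by a positive constant, we may assume that $H=\ell^2$. Every $a_j$ is positive. Indeed, suppose that $a_1=0$. Then $\Phi(z_1,1,\ldots,1)$ is a multiple of $x_1^2$ with non-negative real part in $\DD$, so it is zero. The derivatives $\partial\Phi/\partial x_k$, $k\ge2$, are then real on $\TT\times\{\mathbf 1\}\subset Z$. This excludes the terms $x_1x_k$, so $\Phi$ would not depend on $z_1$. Moreover, $u(-\mathbf 1)\ge0$ gives $\sum a_j\le1$.

Let $\Psi=\Phi(z_1,z_2,1,\ldots,1)$. If $\Psi$ were not coprime to $\Psi^*$, Lemma~\ref{lem:quad} would give $\Psi=c(1-z_1z_2)$. Comparing coefficients, we would get $a_1=a_2=1/2$, hence $d=2$ and $\Phi=\Psi$, which is excluded. Lemma~\ref{lem:six} now shows that $K(\mathbf 1)\le6$.

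In the coordinates $(t,y)$, the Weierstrass preparation theorem gives $u\asymp|t-t_0(y)|^2$ for some complex number $t_0(y)$. For $1/4\le q\le1/3$, it follows that
\[\int|t|^{q-1}u^{-q}\,dt\ll\int_\RR|t|^{q-1}\big||t|-|t_0(y)|\big|^{-2q}\,dt\ll|t_0(y)|^{-q}\asymp u(0,y)^{-q/2}.\]
By \eqref{eq:sub} with $K=6$, the integral of the right-hand side in $y$ is $O((1-3q)^{-1})$.
\end{proof}

\section{Remarks and Further Examples}\label{sec:ex}

\subsection*{Linear symbols}
Let $\Phi=\sum_{j=1}^db_j(1-z_j)$, with $b_j>0$ and $d\ge2$. Up to rotations and an imaginary constant, this is the general compact case of degree $1$ with unrestricted range. Put $B=\sum b_j$, $\nu=(d-1)/2$ and $A=(4\pi)^{-\nu}(Bb_1\cdots b_d)^{-1/2}$. Laplace's method gives $\xi^\nu W(r\xi^{-1/2},\xi)\to Ae^{-r^2/B}$, and the left-hand side is $O(e^{-\kappa r^2})$. With $\Xi=(A/\lambda)^{1/\nu}$, dominated convergence yields
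\[N(\lambda)\sim\frac1\pi\int_0^\Xi\sqrt{\frac{B\nu\log(\Xi/\xi)}\xi}\,d\xi=\sqrt{\frac{(d-1)B\,\Xi}\pi}.\]
This closes the logarithmic gap in \cite{QS}, with an explicit constant:
\[a_n(\Cp)\sim(Bb_1\cdots b_d)^{-1/4}\Big(\frac{\sqrt{(d-1)B}}{2\pi n}\Big)^{(d-1)/2}.\]

\subsection*{Boundary regular symbols}
At a boundary regular point in the sense of \cite{BB}, there are linear coordinates $\ell_j$ such that $u\asymp\sum|\ell_j|^{k_j}$, $k_1\ge\cdots\ge k_d$ and $\partial v/\partial\ell_1\ne0$. Then $u\asymp|v-\tau|^{k_1}+\sum_{j\ge2}|\ell_j|^{k_j}$. The integral of $F_{q,\tau}$ over the shell where this expression lies between $2^{-n-1}$ and $2^{-n}$ is $\asymp2^{-n\delta}$, with $\delta=\sum_{j\ge2}1/k_j-q(1-1/k_1)$. So the local integral is $\asymp1/\delta$ for $\delta>0$, and is infinite otherwise. For a boundary regular symbol with $d\ge2$, our $\eta_\varphi$ is therefore the index defined in \cite{BB}, and $a_n(\Cp)\sim cn^{-\eta_\varphi}$.

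\subsection*{Every positive rational index occurs}
Let $d\ge2$ and $l\ge1$, and define a polynomial by
\[\Phi=1-z_1(z_2\cdots z_d)^l\Big(1-\frac1d\sum_{j=2}^d\sin^{2l}\frac{\theta_j}2\Big).\]
Then $Z=\{\mathbf 1\}$ and $u\asymp v^2+\sum_{j\ge2}\theta_j^{2l}$ near $\mathbf 1$. Hence $\eta_\varphi=(d-1)/(2l)$.

\subsection*{Logarithms occur}
Let $\Phi=1-z_1z_2+\frac i8z_1(1+z_2^2)(2-z_1z_2)$. With $\psi=\theta_1+\theta_2$ and $T=\frac14\cos\theta_2$, we have
\[u=(1-\cos\psi)(1-2T\sin\psi),\qquad v=T-\sin\psi+O(\psi^2).\]
So $u\asymp(v-T)^2$ near $Z=\{z_1z_2=1\}$. Up to constant factors, dilations of $\xi$ and exponentially small errors, $W$ is bounded above and below by
\[W_0(t,\xi)=\int_{-\pi}^\pi\exp\big(-\xi(t-\tfrac14\cos y)^2\big)\,dy.\]
Let $\rho=\big||t|-1/4\big|$ and $\xi\ge1$. For $|t|\le1/4$ we have $W_0\asymp\xi^{-1/2}(\rho+\xi^{-1/2})^{-1/2}$, and otherwise $W_0\ll\xi^{-1/4}e^{-\xi\rho^2}$. Therefore $N(\lambda)\asymp\lambda^{-2}\log(1/\lambda)$, and $a_n(\Cp)\sim c(\log n/n)^{1/4}$.

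\subsection*{A question of Bayart and Brevig}
It is asked in \cite[Sec.~7]{BB} whether there is a non-compact example of degree $3$ and complex dimension at least $2$ with $J=0$.

If $J(\Phi,w)=0$ is required at every $w\in Z$, the answer is no. In that case $u$ vanishes to order at least $4$ on $Z$. Let $Q$ be as in Lemma~\ref{lem:factor}(i). Almost every circle $\{\zeta z:\zeta\in\TT\}$ contains $\deg Q$ zeros of $Q$, and they are distinct by Lemma~\ref{lem:JC}. On this circle, $u$ is a non-zero trigonometric polynomial of degree at most $3$. Hence $4\deg Q\le6$, and we may take $Q=1-z_1$. As in the proof of Lemma~\ref{lem:quad}, $(1-z_1)^4$ then divides $P_\alpha$ for each $\alpha\ne0$. So $\Phi$ depends only on $z_1$.

If $J(\Phi,w)=0$ is required at only one point of the hypersurface responsible for non-compactness, the answer is yes. The polynomial $\Phi=2(1-z_1)+(1-z_1)^2z_2$ has
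\[u=2(1-\cos\theta_1)\big(1-\cos(\theta_1+\theta_2)\big).\]
It vanishes on $\{z_1=1\}$, so $\Cp$ is not compact, and $J(\Phi,\mathbf 1)=0$.

\end{document}
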